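\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Equations and Strong Quantization of Orbital Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

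\begin{abstract}
An orbital variety is strongly quantizable if its coordinate ring has, up to a shift, the character of a highest weight module. We show that $\slie_7$ has an orbital variety which is not strongly quantizable, and that the proportion of strongly quantizable orbital varieties of $\slie_n$ tends to zero. On the other hand, we determine the prime ideals of all orbital varieties with at most two Jordan blocks. These varieties are normal complete intersections and are strongly quantizable. For three Jordan blocks strong quantization can fail.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\nn=\nn_n$ be the space of strictly upper triangular complex $n\times n$-matrices, $X=(x_{ij})$ its generic element and $S=\CC[x_{ij}: i<j]$ its coordinate ring. For a partition $\lambda$ of $n$, let $\Oc_\lambda$ be the set of nilpotent matrices of Jordan type $\lambda$. By an {\em orbital variety of type} $\lambda$ we mean the closure of an irreducible component of $\Oc_\lambda\cap\nn$. Spaltenstein \cite{Sp1,Sp2} showed that these varieties correspond to the components of a Springer fiber and are indexed by the standard tableaux of shape $\lambda$. They are Lagrangian in their orbits, and the associated variety of every highest weight module is a union of orbital varieties, see \cite{J1} and \cite{BB}.

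The orbit method suggests that the functions on an orbital variety $V$ should themselves carry a representation. Grade $S$ by $\deg x_{ij}=\ep_i-\ep_j\in\ZZ^n$, and put $\CC[V]=S/I(V)$. We say that a $\gl_n$-module $M$ {\em has the character of} $V$ if it is the direct sum of its weight spaces and there is a weight $\mu$ with
\[
\dim M_{\mu-\beta}=\dim\CC[V]_\beta\qquad\text{for all }\beta\in\CC^n .
\]
A {\em strong quantization} of $V$ is a highest weight module, not necessarily simple, which has the character of $V$. It makes no difference here whether one works with $\gl_n$ or with $\slie_n$.

Joseph \cite{J2} studied the existence of strong quantizations for the minimal nilpotent orbits of all simple Lie algebras, and found that it can fail outside type $A$. The results in type $A$ have been positive. Benlolo \cite{Be} treated examples in small rank, for some of which a non-simple module is needed. Joseph and Melnikov \cite{JM} quantized all orbital varieties which are hypersurfaces in the nilradical of a parabolic subalgebra, after proving a conjecture of Benlolo and Sanderson \cite{BS} on their equations. To our knowledge, it has remained open whether every orbital variety of $\slie_n$ has a strong quantization.

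One difficulty is that the ideal $I(V)$ is unknown in general. Besides the hypersurface case, equations have been found for orbital varieties of matrices with square zero, see \cite{Me} and \cite{Si}. For two Jordan blocks, Fung \cite{Fu} described the components of the Springer fiber, and Sabando-Alvarez and Precup \cite{SP} recently gave set-theoretic equations for them.

In this paper we answer the question on strong quantization in the negative. We also find the prime ideals and strong quantizations for a class of orbital varieties which contains all those with two Jordan blocks.

Section~1 gives an orbital variety of type $(2,2,1,1,1)$ whose character is not that of any $\gl_7$-module (Theorem~\ref{seven}). It follows that strong quantization fails for some orbital variety of type $\lambda$ whenever $\lambda$ has at least five parts and is not a hook. It also follows that it fails for almost all orbital varieties as $n\to\infty$, see Corollaries~\ref{shapes} and~\ref{almostall}.

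Section~2 is concerned with equations. Theorem~\ref{insertion} describes how the prime ideal of a Cohen--Macaulay orbital variety changes when a zero block is inserted on the diagonal. Iterating this operation, we obtain in Theorem~\ref{ci} a family of normal complete intersections whose equations are entries of powers of $X$.

In Section~3 we show that each member of this family is quantized by a simple module. In particular (Corollary~\ref{tworow}), the prime ideals of the orbital varieties of type $(n-k,k)$ are exactly the ideals
\[
\bigl((X^{(j-i+1)/2})_{ij}:\ \{i<j\}\text{ is an arc of }\pi\bigr),
\]
where $\pi$ is a noncrossing matching on $[n]=\{1,\ldots,n\}$ with $k$ arcs and no unmatched point under an arc. All these varieties are strongly quantizable. Theorem~\ref{threerow} shows that this last statement fails for three Jordan blocks. We do not obtain a classification of all strongly quantizable orbital varieties.

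\section{Orbital varieties without a strong quantization}

We begin with the facts on orbital varieties which are used throughout. Let $B\subset\GL_n$ be the group of upper triangular matrices; it acts by conjugation on each orbital variety. Let $\lambda^t$ be the transposed partition, and put
\[
c(\lambda)=\sum_i(i-1)\lambda_i=\sum_j\binom{\lambda^t_j}{2}.
\]
For an interval $[r,s]\subset[n]$, let $X_{[r,s]}$ be the corresponding principal submatrix of $X$. Let $V_{[r,s]}$ be the closure of the image of $V$ under $X\mapsto X_{[r,s]}$.

\medskip
(1) The set $\Oc_\lambda\cap\nn$ has pure codimension $c(\lambda)$ in $\nn$. For a standard tableau $T$, let $T_i$ be the subtableau with entries $1,\ldots,i$. Let $V_T$ be the closure of the set of matrices in $\nn$ for which the type of $X_{[1,i]}$ is the shape of $T_i$ for all $i$. Then $T\mapsto V_T$ is a bijection from the standard tableaux of shape $\lambda$ to the orbital varieties of type $\lambda$, and $(V_T)_{[1,i]}=V_{T_i}$. See \cite{Sp1,Sp2}.

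\medskip
(2) A nilpotent matrix lies in $\overline{\Oc_\lambda}$ if and only if the rank of each of its powers is at most the corresponding rank for type $\lambda$. Its type is then obtained from $\lambda$ by moving boxes, one at a time, to lower rows. Each move increases $c$. Hence an irreducible closed subset of $\overline{\Oc_\lambda}\cap\nn$ has codimension at least $c(\lambda)$ in $\nn$, with equality if and only if it is an orbital variety of type $\lambda$.

\medskip
Let $e_1,\ldots,e_7$ be the standard basis of $\CC^7$ and $e_1^*,\ldots,e_7^*$ the dual basis. Let $V_0\subset\nn_7$ be the closure of the set of matrices $y\xi+z\eta$, where
\begin{equation}\label{param}
\begin{gathered}
y\in\langle e_1,e_2\rangle,\qquad \xi\in\langle e_3^*,\ldots,e_7^*\rangle,\\
z\in\langle e_1,\ldots,e_5\rangle,\qquad \eta\in\langle e_6^*,e_7^*\rangle,\qquad \xi(z)=0.
\end{gathered}
\end{equation}
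This variety is our counterexample.

\begin{Theorem}\label{seven}
The variety $V_0$ is an orbital variety of type $(2,2,1,1,1)$, and no $\gl_7$-module has the character of $V_0$. In particular, $V_0$ has no strong quantization.
\end{Theorem}

The proof compares the conditions imposed by three intervals. We write $\alpha_i=\ep_i-\ep_{i+1}$, and we let $\Gamma_{[r,s]}$ be the monoid generated by $\alpha_r,\ldots,\alpha_{s-1}$. The matrix units $E_{ij}$ with $i,j\in[r,s]$ span a subalgebra $\gl_{[r,s]}$.

\begin{Lemma}\label{restriction}
Let $V$ be an orbital variety. Then $\CC[V]_\beta=\CC[V_{[r,s]}]_\beta$ for all $\beta\in\Gamma_{[r,s]}$. If $M$ has the character of $V$, with top weight $\mu$, then
\[
M_{[r,s]}=\bigoplus_{\beta\in\Gamma_{[r,s]}}M_{\mu-\beta}
\]
is a $\gl_{[r,s]}$-module with the character of $V_{[r,s]}$. If $M$ is a highest weight module, then so is $M_{[r,s]}$.
\end{Lemma}

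\begin{proof}
A sum of positive roots lies in $\Gamma_{[r,s]}$ only if every summand does. So a monomial with degree in $\Gamma_{[r,s]}$ involves only entries of $X_{[r,s]}$. The first claim follows, since $I(V_{[r,s]})$ is the contraction of $I(V)$. The second claim is then clear. The last one follows from the same remark on roots and the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
The parameters in \eqref{param} form an irreducible quadric of dimension $13$. The matrix $y\xi+z\eta$ has square zero and rank at most $2$.

For general parameters, the rows $1,2$ and columns $3,4,5$ of this matrix determine $y$ and $(\xi_3,\xi_4,\xi_5)$ up to one scalar. The rows $3,4,5$ and columns $6,7$ determine $(z_3,z_4,z_5)$ and $\eta$ up to another. Once these are fixed, the only remaining freedom is $(\xi,z)\mapsto(\xi+s\eta,z-sy)$ with $s\in\CC$. Thus $\dim V_0=10$. Since $\dim\nn_7=21$ and $c(2,2,1,1,1)=11$, the first assertion follows from (2).

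From \eqref{param} we read off the ideals
\begin{align*}
I((V_0)_{[1,4]})&=(x_{12},\ x_{34},\ x_{13}x_{24}-x_{14}x_{23}),\\
I((V_0)_{[4,7]})&=(x_{45},\ x_{67},\ x_{46}x_{57}-x_{47}x_{56}),\\
I((V_0)_{[2,6]})&=(x_{34},\ x_{35},\ x_{45},\ x_{23}x_{36}+x_{24}x_{46}+x_{25}x_{56}).
\end{align*}

Suppose that $M$ has the character of $V_0$, and let $v\neq0$ be a vector of the top weight $\mu$. Then $E_{ij}v=0$ for $i<j$. Moreover, $v$ is annihilated by $E_{21}$, $E_{43}$, $E_{53}$, $E_{54}$ and $E_{76}$, because the corresponding weight spaces are zero. In particular $\mu_3=\mu_4=\mu_5$. After tensoring with a one-dimensional module, we may assume that this common value is $0$.

\medskip
We first show that $\mu_2=-1$. Write $M_{[1,4]}=\bigoplus_{j\geq0}M^j$ according to the coefficient $j$ of $\alpha_2$ in $\beta$. Each $M^j$ is a finite-dimensional module over $\mathfrak{l}=\gl_{[1,2]}\times\gl_{[3,4]}$. By Lemma~\ref{restriction}, its character as an $\slie_2\times\slie_2$-module is that of $\operatorname{Sym}^j\CC^2\otimes\operatorname{Sym}^j\CC^2$. Hence $M^2$ contains no nonzero $\slie_2\times\slie_2$-invariant vector. Furthermore $M^1\cong\mathfrak{u}\otimes\CC v$, where $\mathfrak{u}$ is the simple $\mathfrak{l}$-module spanned by $E_{31},E_{32},E_{41},E_{42}$.

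The vector $(E_{31}E_{42}-E_{32}E_{41})v\in M^2$ is invariant, and so it is zero. We apply $E_{23}$ to it, using
\begin{equation}\label{brackets}
\begin{aligned}
{[E_{23},E_{31}]}&=E_{21},&\qquad [E_{23},E_{42}]&=-E_{43},\\
[E_{23},E_{32}]&=E_{22}-E_{33},&\qquad [E_{23},E_{41}]&=0.
\end{aligned}
\end{equation}
This gives $(1+\mu_2)E_{41}v=0$, and it remains to see that $E_{41}v\neq0$.

Assume that $E_{41}v=0$. Then $\mathfrak{u}v=0$, since $\mathfrak{u}$ is simple, and therefore $\mu_2v=[E_{23},E_{32}]v=0$. Let $w_{ij}\in M^1$ correspond to $E_{ij}\otimes v$. The vector
\[
E_{31}w_{42}+E_{42}w_{31}-E_{32}w_{41}-E_{41}w_{32}\in M^2
\]
is again invariant, hence zero. Each $E_{23}w_{ij}$ is a multiple of $v$, and so is annihilated by $\mathfrak{u}$. Applying $E_{23}$ and using \eqref{brackets}, we get
\[
0=E_{21}w_{42}-E_{43}w_{31}-\mu_2w_{41}=-2w_{41},
\]
which is absurd. Thus $\mu_2=-1$. The same argument on the interval $[4,7]$ shows that $\mu_5-\mu_6=-1$, that is, $\mu_6=1$.

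\medskip
Now we turn to the interval $[2,6]$. In degree $\ep_2-\ep_6$, the ring $\CC[V_0]$ is spanned by $x_{26}$ and the three products $x_{2j}x_{j6}$, and these products have sum zero. So the weight space $M_{\mu-\ep_2+\ep_6}$ has dimension $3$, and there is a nontrivial relation
\[
aE_{62}v+\sum_{j=3}^5b_jE_{6j}E_{j2}v=0.
\]
Let $k\in\{3,4,5\}$. Note that $E_{jk}v=0$ for all $j\in\{3,4,5\}$. Applying $E_{2k}$ and $E_{k6}$ to the relation yields
\[
(-a+\mu_2b_k)E_{6k}v=0,\qquad (a+b_3+b_4+b_5-\mu_6b_k)E_{k2}v=0.
\]
The vectors $E_{6k}v$ and $E_{k2}v$ are nonzero, because $E_{k6}E_{6k}v=E_{2k}E_{k2}v=-v$. So the first equation gives $b_k=-a$ for all $k$, and then the second gives $a=0$. The relation is trivial after all, a contradiction.
\end{proof}

\begin{Corollary}\label{shapes}
If $\lambda$ has at least five parts and $\lambda_2\geq2$, then some orbital variety of type $\lambda$ has no strong quantization.
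\end{Corollary}

\begin{proof}
The diagram of $\lambda$ contains that of $(2,2,1,1,1)$. Extend the tableau of $V_0$ to a standard tableau $T$ of shape $\lambda$. Then $(V_T)_{[1,7]}=V_0$, and Lemma~\ref{restriction} applies.
\end{proof}

\begin{Corollary}\label{almostall}
The proportion of the orbital varieties in $\nn_n$ which have a strong quantization tends to $0$ as $n\to\infty$.
\end{Corollary}

\begin{proof}
For a permutation $w$ of $[n]$, let $V(w)$ be the closure of the union of the $B$-conjugates of $\langle E_{ij}: i<j,\ w(i)<w(j)\rangle$. By Steinberg's theorem \cite{St}, the map $w\mapsto V(w)$ is a bijection from the involutions to the orbital varieties. Directly from the definition, $V(w)_{[r,s]}=V(\sigma)$, where $\sigma$ is the pattern of $w(r),\ldots,w(s)$.

Choose $\sigma_0$ with $V(\sigma_0)=V_0$. By Lemma~\ref{restriction} and Theorem~\ref{seven}, it suffices to show that almost every involution has the pattern $\sigma_0$ in seven consecutive positions.

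Fix $k$, and cut $[7k]$ into $k$ intervals of length $7$. Let $\Omega$ be the set of involutions $w$ with $w([7k])\cap[7k]=\emptyset$. Let $t_n$ be the number of involutions of $[n]$. The proportion of those with $w(i)=j$ is $t_{n-1}/t_n$ or $t_{n-2}/t_n$, and it is well known that these ratios tend to $0$. So almost all involutions lie in $\Omega$.

The product of the symmetric groups of the $k$ intervals acts on $\Omega$ by conjugation. In each orbit, every $k$-tuple of patterns on these intervals occurs exactly once. Hence the upper limit of the proportion in question is at most $(1-1/7!)^k$. Since $k$ is arbitrary, the corollary follows.
\end{proof}

\section{Prime ideals of orbital varieties}

In this section we construct orbital varieties, together with their ideals, from smaller ones. Let $n=a+h+b$ with $a,b\geq0$ and $h\geq1$, and put $m=a+b$. Let $\mm\subset\nn_n$ be the space of matrices
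\begin{equation}\label{blocks}
X=\begin{pmatrix}X_1&A&Z\\0&0&C\\0&0&X_2\end{pmatrix}
\end{equation}
with diagonal blocks of sizes $a,h,b$. We have $X=PQ$, where
\[
P=\begin{pmatrix}1&Z\\0&C\\0&X_2\end{pmatrix},\qquad
Q=\begin{pmatrix}X_1&A&0\\0&0&1\end{pmatrix}
\]
are matrices of sizes $n\times m$ and $m\times n$. Reversing the factors gives a morphism
\[
\varphi\colon\mm\to\nn_m,\qquad
\varphi(X)=QP=\begin{pmatrix}X_1&X_1Z+AC\\0&X_2\end{pmatrix},
\]
and
\begin{equation}\label{powers}
X^{j+1}=P\varphi(X)^jQ\qquad\text{for all }j\geq0.
\end{equation}
The passage from $PQ$ to $QP$ is the device of Kraft and Procesi \cite{KP} for removing the first column of a partition.

\begin{Theorem}\label{insertion}
Let $V'\subset\nn_m$ be a Cohen--Macaulay orbital variety whose type $\lambda'$ has at most $h$ parts. Let $\lambda$ be obtained from $\lambda'$ by adding a column of height $h$. Then:
\begin{enumerate}
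\item[(a)] the ideal $J=\varphi^*(I(V'))\,\CC[\mm]$ is prime, and it defines a Cohen--Macaulay orbital variety $V$ of type $\lambda$;
\item[(b)] if $V'$ is normal, then so is $V$.
\end{enumerate}
\end{Theorem}

We use a method which is familiar for determinantal ideals, see \cite{BV} and \cite[Section~2]{EHHM}. A height count in a Cohen--Macaulay ring shows that no component is lost on a suitable open set, and on that set a change of variables reduces the ideal to a smaller one. The change of variables is the following.

\begin{Lemma}\label{local}
Let $\delta$ be a maximal minor of the $a\times(a+h)$-matrix $(X_1\ A)$. Then
\[
(\CC[\mm]/J)_\delta\cong\CC[V'][A,Y']_\delta,
\]
where $Y'$ is an $h\times b$-matrix of new indeterminates.
\end{Lemma}

\begin{proof}
Let $Y=\binom{Z}{C}$, so that the upper right block of $\varphi(X)$ is $(X_1\ A)Y$. Once $\delta$ is inverted, the $a$ rows of $Y$ which correspond to the columns of $\delta$ may be replaced, as coordinates, by the rows of $(X_1\ A)Y$. Let $Y'$ consist of the other $h$ rows of $Y$. Then $\varphi^*$ identifies $\CC[\nn_m][A,Y']_\delta$ with $\CC[\mm]_\delta$.
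\end{proof}

\begin{proof}[Proof of Theorem~\ref{insertion}]
(a) Let $V$ be the scheme defined by $J$; it contains the zero matrix. The rank of the $(j+1)$st power of a matrix of type $\lambda$ equals the rank of the $j$th power of a matrix of type $\lambda'$. So \eqref{powers} shows that all points of $V$ lie in $\overline{\Oc_\lambda}$. By (2), the height of $J$ is at least
\[
c(\lambda)-\binom h2=c(\lambda').
\]

Since $V'$ is Cohen--Macaulay, $\CC[V']$ has a free resolution of length $c(\lambda')$ over $\CC[\nn_m]$. Its pullback to $\CC[\mm]$ is split exact outside $V$, and its length is at most the grade of $J$. By the acyclicity criterion \cite{BE}, the pullback is a resolution of $\CC[\mm]/J$. Thus $V$ is Cohen--Macaulay, and has pure codimension $c(\lambda)$ in $\nn_n$. By (2), each of its components is an orbital variety of type $\lambda$.

At a general point of a component we therefore have $\rank X=m$. There $Q$ is surjective, which means that $(X_1\ A)$ has rank $a$. As $V$ has no embedded components, all its associated points lie in the open subscheme $U$ where $Q$ is surjective.

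By Lemma~\ref{local}, $U$ is covered by integral open subschemes, one for each minor $\delta$ which is nonzero in the domain $\CC[V'][A]$. Any two of them meet, since the product of two such minors is nonzero. Hence $U$ is integral, and so is $V$.

\medskip
(b) The open set $U$ is normal by Lemma~\ref{local}. Conjugating $\varphi(X)$ by $\left(\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right)$ replaces its upper right block by $AC+ZX_2$. This does not change $J$, because $V'$ is $B$-stable. The proof of Lemma~\ref{local}, with rows and columns interchanged, now shows that $V$ is normal where $\binom{C}{X_2}$ has rank $b$, that is, where $P$ is injective.

By Serre's criterion, it remains to exclude a component $N$ of $V\setminus U$ which has codimension one in $V$ and on which $P$ is nowhere injective. Let $X$ be a general point of such a component. Then $X$ lies on no other component of $V\setminus U$, and the rank of $P$ at $X$ is maximal on $N$.

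We claim that $\Ker Q\subset\im P$. Suppose that $\kappa\in\Ker Q\setminus\im P$. The last $b$ coordinates of $\kappa$ vanish, whereas those of a nonzero vector in $\Ker P$ do not all vanish. Choose a linear form $\eta$ in the last $b$ coordinates of $\CC^m$ which is nonzero on $\Ker P$, and put $P_s=P+s\kappa\eta$ for $s\in\CC$. The matrix $P_s$ differs from $P$ only in the blocks $Z$ and $C$, and $QP_s=QP$. Hence the matrices $P_sQ$ form a line through $X$ in $V\setminus U$, and this line lies in $N$. But for $s\neq0$ we have $\Ker P_s=\Ker P\cap\Ker\eta$, so that $\rank P_s>\rank P$. This contradiction proves the claim.

It follows that
\[
\rank X^2\leq\rank QP=\rank P-\dim\Ker Q\leq(m-1)-(h+1).
\]
For type $\lambda$ the rank of the square is at least $m-h$, and moving one box lowers this rank by at most one. So the type of $X$ is at least two moves away from $\lambda$. By (2), $N$ has codimension at least two in $V$, contrary to our assumption.
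\end{proof}

We now iterate the theorem, starting from the empty matrix. Call a set partition $\pi$ of $[n]$ {\em admissible} if it has the following property: whenever $i<j$ lie in a block $F$, and another block $G$ meets $[i,j]$, then $G\subset[i,j]$ and $|G|\geq|F|$. For example, $\{1,5\},\{2,3,4\}$ is admissible, while $\{1,3\},\{2\}$ is not. Partitions of this kind occur in Fresse's work \cite{Fr} on generalized Richardson components of Springer fibers.

Let $\lambda(\pi)$ be the partition of $n$ whose column heights are the sizes of the blocks of $\pi$. Let $d(i,j)$ be the number of blocks which meet $[i,j]$, and put
\[
f_{ij}=(X^{d(i,j)})_{ij},\qquad
I_\pi=(f_{ij}:\ i<j\text{ lie in the same block of }\pi).
\]

\begin{Theorem}\label{ci}
Let $\pi$ be admissible. Then $I_\pi$ is a prime ideal, and its given generators form a regular sequence. It defines a normal orbital variety $V_\pi$ of type $\lambda(\pi)$.
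\end{Theorem}

\begin{proof}
We use induction on the number of blocks, and prove at the same time that
\begin{equation}\label{nilpotent}
(X_{[r,s]})^{d(r,s)}=0\quad\text{on }V_\pi,\text{ for every interval }[r,s].
\end{equation}
For $n=0$ there is nothing to show.

Among the blocks of maximal size $h$, choose a block $F$ for which $\max F-\min F$ is minimal. By admissibility $F$ is an interval, say $F=[a+1,a+h]$. The other blocks form an admissible partition $\pi'$ of $[n]\setminus F$, and we label the rows and columns of $\nn_m$ by this set. The partition $\lambda(\pi')$ has at most $h$ parts. By induction and Theorem~\ref{insertion}, $V_\pi=\varphi^{-1}(V_{\pi'})$ is a normal orbital variety of type $\lambda(\pi)$. Its ideal $J$ in $\CC[\mm]$ is generated by the pullbacks $g_{ij}$ of the generators of $I_{\pi'}$.

Next we check \eqref{nilpotent}. If $[r,s]$ does not meet $F$, then $X_{[r,s]}$ is a submatrix of $\varphi(X)$, and the induction hypothesis applies. Otherwise $X_{[r,s]}$ again has the form \eqref{blocks}, with middle block $F\cap[r,s]$. The reversed product of its two factors is the principal submatrix of $\varphi(X)$ on $[r,s]\setminus F$. The $(d(r,s)-1)$st power of this submatrix vanishes by induction, so \eqref{nilpotent} follows from \eqref{powers}.

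It remains to compare the generators. For $i<j$ in $F$ we have $f_{ij}=x_{ij}$, and these variables define $\mm$. Let $i<j$ lie in another block. If they are on the same side of $F$, then $f_{ij}=g_{ij}$. If they are on opposite sides, put $d=d(i,j)-1$. By \eqref{powers}, we have in $\CC[\mm]$
\[
f_{ij}=g_{ij}+\sum_{a+h<\ell<j}x_{i\ell}\,(X^d)_{\ell j}.
\]
Each interval $[\ell,j]$ in this sum meets at most $d$ blocks, so $(X^d)_{\ell j}\in J$ by \eqref{nilpotent}. By the graded Nakayama lemma, the $f_{ij}$ generate $J$. Thus $I(V_\pi)=I_\pi$. The number of generators is $c(\lambda(\pi))$, which is the height of $I_\pi$.
\end{proof}

This also gives ideal-theoretic equations for the corresponding components of Springer fibers.

\begin{Corollary}\label{springer}
Let $\pi$ be admissible and $N\in\Oc_{\lambda(\pi)}$. The functions
\[
(g^{-1}Ng)_{ij}\quad(i\geq j),\qquad
(g^{-1}N^{d(i,j)}g)_{ij}\quad(i<j\text{ in the same block})
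\]
generate a prime ideal of $\CC[\GL_n]$. It defines the preimage in $\GL_n$ of the component of the Springer fiber of $N$ which corresponds to $V_\pi$.
\end{Corollary}

\begin{proof}
These functions define the preimage of $V_\pi$ under $g\mapsto g^{-1}Ng$. This map onto $\Oc_{\lambda(\pi)}$ is smooth with irreducible fibers. Since $V_\pi\subset\overline{\Oc_{\lambda(\pi)}}$, the scheme $V_\pi\cap\Oc_{\lambda(\pi)}$ is open in $V_\pi$, and hence integral. So its preimage is integral.
\end{proof}

\section{Orbital varieties with two or three Jordan blocks}

In this section we compare characters by means of the $K$-polynomial
\[
\Kc_V=\Bigl(\sum_\beta\dim\CC[V]_\beta\;t^\beta\Bigr)\prod_{i<j}(1-t^{\ep_i-\ep_j}).
\]
Let $\rho$ be half the sum of the positive roots. For $\nu\in\CC^n$, let $\Delta(\nu)$ and $L(\nu)$ be the Verma module and the simple module of highest weight $\nu-\rho$. If $M$ is a nonzero quotient of $\Delta(\nu)$, then $\ch M=\sum_{\nu'}a_{\nu'}\ch\Delta(\nu')$ with integers $a_{\nu'}$, where $\nu'$ runs over the permutations of $\nu$; see \cite[Chapter~1]{Hu}. Therefore $M$ is a strong quantization of $V$ if and only if
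\begin{equation}\label{criterion}
\Kc_V=\sum_{\nu'}a_{\nu'}\,t^{\nu-\nu'}.
\end{equation}
We filter $M$ by applying the standard filtration of the enveloping algebra to its highest weight vector. Then $\gr M$ is a quotient of $S$, with $x_{ij}$ acting as the symbol of $E_{ji}$.

As for the hypersurfaces in \cite{JM}, the equations of $V_\pi$ determine its character, and we can look for a module to match it.

\begin{Theorem}\label{quantization}
Let $\pi$ be admissible. Then there is a simple highest weight module $L$ with $\gr L=\CC[V_\pi]$. In particular, $V_\pi$ has a strong quantization.
\end{Theorem}

\begin{proof}
Choose a complex number $z_F$ for each block $F$, such that no two of these numbers differ by an integer. Put $\nu_i=z_F-r$ if $i$ is the $r$th smallest element of $F$, and let $L=L(\nu)$.

For $i<j$, the difference $\nu_i-\nu_j$ is an integer only if $i$ and $j$ lie in the same block, and then it is positive. So $\nu$ is regular and dominant, and its integral Weyl group $W_\pi$ is the product of the symmetric groups of the blocks. For such a weight one has
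\[
\ch L(\nu)=\sum_{w\in W_\pi}\sgn(w)\ch\Delta(w\nu),
\]
see \cite{Ja} or \cite[Theorem~1]{KW}. Weyl's denominator formula for each block gives
\[
\sum_{w\in W_\pi}\sgn(w)\,t^{\nu-w\nu}=\prod(1-t^{\ep_i-\ep_j}),
\]
where the product is over the pairs $i<j$ lying in the same block. By Theorem~\ref{ci} this product is $\Kc_{V_\pi}$, because $\deg f_{ij}=\ep_i-\ep_j$. Thus $L$ has the character of $V_\pi$.

Write $\gr L=S/I$. The components of the zero set of $I$ are orbital varieties \cite{J1,BB}. The multidegrees of the orbital varieties of a given type form a basis of the Springer representation of that type \cite{J1,Ho}. Since these representations are irreducible and pairwise non-isomorphic, the multidegrees of all orbital varieties are linearly independent.

Now $S/I$ and $S/I_\pi$ have the same multigraded Hilbert function, and hence the same multidegree. So $V_\pi$ is a component of the zero set of $I$, and $I\subset I_\pi$. Comparing Hilbert functions, we get $I=I_\pi$.
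\end{proof}

An admissible partition whose blocks have at most two elements is the same as a noncrossing matching with no unmatched point under an arc. For an arc $\{i<j\}$ we have $d(i,j)=(j-i+1)/2$.

\begin{Corollary}\label{tworow}
Every orbital variety of type $(n-k,k)$ equals $V_\pi$ for a unique matching $\pi$ of this kind with $k$ arcs. It is a normal complete intersection with prime ideal
\[
\bigl((X^{(j-i+1)/2})_{ij}:\ \{i<j\}\text{ is an arc of }\pi\bigr),
\]
and it is strongly quantized by a simple module.
\end{Corollary}

\begin{proof}
The degrees of the minimal generators of $I_\pi$ determine $\pi$, so different matchings give different varieties. The matchings with $k$ arcs are in bijection with the standard tableaux of shape $(n-k,k)$, see \cite{Fu}. By (1), they account for all orbital varieties of this type. Now apply Theorems~\ref{ci} and~\ref{quantization}.
\end{proof}

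\begin{Example}
These varieties need not have rational singularities. Let $n=2k$, and let $\pi$ have the arcs $\{k+1-d,k+d\}$ for $d=1,\ldots,k$. Give $x_{ij}$ the weight $\max(0,3-j+i)$. The weights of the variables add up to $6k-4$. Each monomial of the $d$th equation has weight at least $3d-(2d-1)=d+1$.

For $\ell>k$, consider the $\ell$-jets of $V_\pi$ along which each variable vanishes at least to the order given by its weight. Counting coefficients and equations, we see that they form a set of dimension at least
\[
(\ell+1)\dim V_\pi+\tfrac12k(k+3)-(6k-4).
\]
For $k\geq8$ this number is at least $(\ell+1)\dim V_\pi$. The set lies over the proper closed subset $x_{12}=0$ of $V_\pi$, so the jet scheme is reducible. By Musta\c{t}\u{a}'s theorem \cite{Mu}, $V_\pi$ does not have rational singularities.
\end{Example}

The bound of two Jordan blocks in Corollary~\ref{tworow} is optimal for strong quantization.

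\begin{Theorem}\label{threerow}
Some orbital variety of type $(4,4,2)$ or $(4,3,3)$ has no strong quantization. Consequently, for every $\lambda$ whose diagram contains $(4,4,3)$, some orbital variety of type $\lambda$ has no strong quantization.
\end{Theorem}

Here we use a numerical obstruction. The {\em support} of $\Kc_V$ is the set of all $\beta$ for which $t^\beta$ has a nonzero coefficient. We write $(\ ,\ )$ for the standard bilinear form on $\CC^n$.

\begin{Lemma}\label{sphere}
Suppose that $V$ has a strong quantization. If $\beta_1,\ldots,\beta_r$ lie in the support of $\Kc_V$ and $\sum_i c_i\beta_i=0$, then $\sum_i c_i(\beta_i,\beta_i)=0$.
\end{Lemma}

\begin{proof}
By \eqref{criterion}, each $\nu-\beta_i$ is a permutation of $\nu$. Hence $(\nu-\beta_i,\nu-\beta_i)=(\nu,\nu)$, that is, $(\beta_i,\beta_i)=2(\nu,\beta_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threerow}]
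Let $n=10$, and let $\pi$ have the blocks $\{1,2\}$, $\{3,4,5\}$, $\{6,7,8\}$, $\{9,10\}$. Then $V_\pi$ is a linear space and has type $(4,4,2)$. Let $\Lambda\subset V_\pi$ be the $B$-stable subspace defined by $x_{23}=x_{56}=x_{89}=0$. It has dimension $34$. On $\Lambda$, the only nonzero block of $X^3$ lies in rows $1,2$ and columns $9,10$. It equals $A_1A_2A_3$, where
\[
A_1=\begin{pmatrix}x_{13}&x_{14}&x_{15}\\0&x_{24}&x_{25}\end{pmatrix},\quad
A_2=\begin{pmatrix}x_{36}&x_{37}&x_{38}\\x_{46}&x_{47}&x_{48}\\0&x_{57}&x_{58}\end{pmatrix},\quad
A_3=\begin{pmatrix}x_{69}&x_{6,10}\\x_{79}&x_{7,10}\\0&x_{8,10}\end{pmatrix}.
\]

The polynomial $f=\det(A_1A_2A_3)$ is irreducible. Indeed, let $(p_1,p_2,p_3)$ be the cross product of the columns of $A_2A_3$. Then
\[
f=x_{13}(x_{24}p_3-x_{25}p_2)+x_{14}x_{25}p_1-x_{15}x_{24}p_1.
\]
If $f$ were reducible, the coefficients of $x_{13},x_{14},x_{15}$ would have a nonconstant common factor, and this factor would divide $p_1$, $p_2$ and $p_3$. Since $p_i$ does not involve the $i$th row of $A_2$, the factor would involve only entries of $A_3$. Taking for $A_2$ the identity matrix, we see that it would divide all maximal minors of $A_3$. But these have no common factor.

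\medskip
Let $G_0\subset\GL_{10}$ be the product of the three copies of $\GL_2$ on the indices $\{2,3\}$, $\{5,6\}$ and $\{8,9\}$, and put $B_0=B\cap G_0$. Let $\Lambda'\subset\Lambda$ be the hypersurface $f=0$. It is $B_0$-stable, since it is given by $\rank X^3\leq1$. We define
\[
V_1=\overline{G_0\cdot\Lambda},\qquad V_2=\overline{G_0\cdot\Lambda'}.
\]
Both are contained in $\nn$, because $x_{23},x_{56},x_{89}$ vanish on $\Lambda$.

Let $X\in\Lambda$ with $x_{24}x_{57}x_{8,10}\neq0$, and let $g\in G_0$. The pairs of entries $(x_{24},x_{34})$, $(x_{57},x_{67})$ and $(x_{8,10},x_{9,10})$ of $gXg^{-1}$ are nonzero multiples of the first columns of the three factors of $g$. So they determine the coset $gB_0$. It follows that $\dim V_1=37$ and $\dim V_2=36$.

We have $V_1\subset\overline{\Oc_{(4,4,2)}}$. The condition $\rank X^3\leq1$ then gives $V_2\subset\overline{\Oc_{(4,3,3)}}$. Since $\dim\nn=45$, $c(4,4,2)=8$ and $c(4,3,3)=9$, fact (2) shows that $V_1$ and $V_2$ are orbital varieties of these two types.

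\medskip
Next we find elements in the supports of both $K$-polynomials. The polynomial $f$ vanishes if the first row or the last column of $X$ is zero. So $\Lambda$ and $\Lambda'$ have the same projection to every proper interval. For $V=V_1$ and for $V=V_2$ we obtain
\begin{align*}
I(V_{[1,4]})&=(x_{23},\ x_{12}x_{24}+x_{13}x_{34}),\\
I(V_{[2,6]})&=\left(x_{23},\ x_{56},\ \det\begin{pmatrix}x_{24}&x_{25}&x_{26}\\x_{34}&x_{35}&x_{36}\\0&x_{45}&x_{46}\end{pmatrix}\right).
\end{align*}
Indeed, these ideals are prime and $G_0$-stable, and they vanish on $\Lambda$. Their zero sets have dimensions $4$ and $7$. The projections of $\Lambda$ have dimensions $3$ and $5$, and the action of $G_0$ raises them by $1$ and $2$. This is seen as above from the pairs $(x_{24},x_{34})$ and $(x_{45},x_{46})$.

The same formulas hold, with shifted indices, for the intervals $[4,7]$, $[7,10]$ and $[5,9]$. By Lemma~\ref{restriction}, the polynomials $\Kc_V$ and $\Kc_{V_{[r,s]}}$ have the same coefficients on $\Gamma_{[r,s]}$. Since our five projections are complete intersections, both supports contain $\alpha_2$, $\alpha_8$ and
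\begin{gather*}
\beta_1=\ep_1-\ep_4,\qquad \beta_2=\ep_4-\ep_7,\qquad \beta_3=\ep_7-\ep_{10},\\
\beta_4=\ep_2+\ep_3-\ep_5-\ep_6,\qquad \beta_5=\ep_5+\ep_6-\ep_8-\ep_9.
\end{gather*}

\medskip
Order the degrees by $\beta\leq\beta'$ if $\beta'-\beta\in\Gamma_{[1,10]}$. We claim that
\[
\gamma=\ep_1+\ep_3-\ep_8-\ep_{10}
\]
is a minimal degree of the ideal $\mathfrak{p}=I(V_2)/I(V_1)$ of $\CC[V_1]$.

Let $w\in G_0$ be the permutation $(2\,3)(5\,6)(8\,9)$. Then $w\cdot\Lambda$ is a coordinate subspace of $\nn$. In it, $w\cdot\Lambda'$ is defined by an irreducible polynomial $f^w$ of degree $\gamma$. The minor of $X^3$ with rows $1,3$ and columns $8,10$ vanishes on $V_2$ and restricts to $\pm f^w$. Hence $\mathfrak{p}_\gamma\neq0$.

Conversely, let $q\neq0$ be a homogeneous element of $\mathfrak{p}$ of minimal degree. The Lie algebra of the unipotent radical $U_0$ of $B_0$ preserves $\mathfrak{p}$ and lowers degrees, so $q$ is $U_0$-invariant. Since $U_0wB_0$ is dense in $G_0$, the set $U_0w\cdot\Lambda$ is dense in $V_1$. Therefore the restriction of $q$ to $w\cdot\Lambda$ is nonzero. It is divisible by $f^w$, and so $\deg q\geq\gamma$. This proves the claim.

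By the claim, the coefficient of $t^\gamma$ in $\Kc_{V_1}-\Kc_{V_2}$ is $\dim\mathfrak{p}_\gamma\neq0$. So $\gamma$ lies in the support of $\Kc_V$ for at least one $V\in\{V_1,V_2\}$. Now
\[
2\gamma+\alpha_2+\alpha_8=2(\beta_1+\beta_2+\beta_3)+\beta_4+\beta_5.
\]
If each vector $\beta$ in this relation is replaced by $(\beta,\beta)$, the left side becomes $12$ and the right side becomes $20$. By Lemma~\ref{sphere}, $V$ has no strong quantization.

The last assertion of the theorem follows as in Corollary~\ref{shapes}, since the diagram of $(4,4,3)$ contains those of $(4,4,2)$ and $(4,3,3)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} E. Benlolo, Sur la quantification de certaines vari\'et\'es orbitales, Bull. Sci. Math. {\bf 118} (1994), 225--243.

\bibitem{BS} E. Benlolo, Y. Sanderson, On the hypersurface orbital varieties of $\mathfrak{sl}(N,\mathbb{C})$, J. Algebra {\bf 245} (2001), 225--246.

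\bibitem{BB} W. Borho, J.-L. Brylinski, Differential operators on homogeneous spaces III, Invent. Math. {\bf 80} (1985), 1--68.

\bibitem{BV} W. Bruns, U. Vetter, Determinantal rings, Lecture Notes in Math. {\bf 1327}, Springer, 1988.

\bibitem{BE} D. Buchsbaum, D. Eisenbud, What makes a complex exact?, J. Algebra {\bf 25} (1973), 259--268.

\bibitem{EHHM} V. Ene, J. Herzog, T. Hibi, F. Mohammadi, Determinantal facet ideals, Michigan Math. J. {\bf 62} (2013), 39--57.

\bibitem{Fr} L. Fresse, On the singularity of some special components of Springer fibers, J. Lie Theory {\bf 21} (2011), 205--242.

\bibitem{Fu} F. Y. C. Fung, On the topology of components of some Springer fibers and their relation to Kazhdan--Lusztig theory, Adv. Math. {\bf 178} (2003), 244--276.

\bibitem{Ho} R. Hotta, On Joseph's construction of Weyl group representations, T\^ohoku Math. J. {\bf 36} (1984), 49--74.

\bibitem{Hu} J. E. Humphreys, Representations of semisimple Lie algebras in the BGG category $\mathcal{O}$, Grad. Stud. Math. {\bf 94}, Amer. Math. Soc., 2008.

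\bibitem{Ja} J. C. Jantzen, Moduln mit einem h\"ochsten Gewicht, Lecture Notes in Math. {\bf 750}, Springer, 1979.

\bibitem{J1} A. Joseph, On the variety of a highest weight module, J. Algebra {\bf 88} (1984), 238--278.

\bibitem{J2} A. Joseph, Orbital varieties of the minimal orbit, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 31} (1998), 17--45.

\bibitem{JM} A. Joseph, A. Melnikov, Quantization of hypersurface orbital varieties in $\mathfrak{sl}_n$, in: The orbit method in geometry and physics, Progr. Math. {\bf 213}, Birkh\"auser, 2003, 165--196.

\bibitem{KW} V. G. Kac, M. Wakimoto, Modular invariant representations of infinite-dimensional Lie algebras and superalgebras, Proc. Natl. Acad. Sci. USA {\bf 85} (1988), 4956--4960.

\bibitem{KP} H. Kraft, C. Procesi, Closures of conjugacy classes of matrices are normal, Invent. Math. {\bf 53} (1979), 227--247.

\bibitem{Me} A. Melnikov, Description of $B$-orbit closures of order $2$ in upper-triangular matrices, Transform. Groups {\bf 11} (2006), 217--247.

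\bibitem{Mu} M. Musta\c{t}\u{a}, Jet schemes of locally complete intersection canonical singularities, Invent. Math. {\bf 145} (2001), 397--424.

\bibitem{SP} C. Sabando-Alvarez, M. Precup, Ideals defining components of two-row Springer fibers, arXiv:2606.07507.

\bibitem{Si} R. Singh, Conormal varieties on the cominuscule Grassmannian II, arXiv:1805.12297.

\bibitem{Sp1} N. Spaltenstein, The fixed point set of a unipotent transformation on the flag manifold, Indag. Math. {\bf 38} (1976), 452--456.

\bibitem{Sp2} N. Spaltenstein, On the fixed point set of a unipotent element on the variety of Borel subgroups, Topology {\bf 16} (1977), 203--204.

\bibitem{St} R. Steinberg, An occurrence of the Robinson--Schensted correspondence, J. Algebra {\bf 113} (1988), 523--528.

\end{thebibliography}

\end{document}
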